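\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Conformal Maps $\&$ Positive Curvature]{Horizontally Conformal Maps and Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the target of a nonconstant horizontally conformal map from a compact manifold of positive sectional curvature is conformal to a manifold of positive sectional curvature. The map may have critical points, and we prove that these always have finite order.
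\end{abstract}

\maketitle

Riemannian submersions are useful in the search for positive curvature because they carry a lower curvature bound from the total space to the base. Ou and Wilhelm \cite{OW} asked whether a larger class of maps could do the same work, perhaps with curvature to spare. They tried horizontally homothetic submersions, and found that on a compact manifold of nonnegative curvature these are just rescaled Riemannian submersions.

The next class to try consists of the horizontally conformal maps. It contains all harmonic morphisms, and it is strictly larger than the Riemannian class even on round spheres. At first sight it is useless for the purpose. Its curvature equation has a second order term with no sign, and its members can have critical points, where there is no equation at all. Neither difficulty turns out to be an obstruction. Throughout, maps are smooth, manifolds are connected and without boundary, and targets have dimension at least two.

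\medskip

\noindent\textbf{Main Theorem}. \emph{If there is a nonconstant horizontally conformal map from a compact manifold of positive sectional curvature to $(B,h)$, then $h$ is conformal to a smooth metric of positive sectional curvature.}

\medskip

The new metric is found by dividing $h$ by the square of the largest dilation on each fiber, and then smoothing. The construction also reveals a source of positive curvature that Riemannian submersions lack (Theorem \ref{criterion}). We have not used it to find a new manifold of positive curvature. The recent examples in \cite{BH}, \cite{GFL} and \cite{HLY} come from other methods.

The curvature equation for horizontally conformal submersions is due to Kasue and Washio \cite{KW} and to Gudmundsson \cite{Gu}. The global consequences that we know of assume that the map is homothetic or harmonic, or restrict its fundamental tensors (see \cite{BW}, \cite{OW}, \cite{BP}). We assume none of these. Passing to the largest dilation is modeled on Ahlfors' use of supporting metrics \cite{Ah}. The fact that a conformal change preserves positive curvature at a maximum of the conformal factor is well known, and Chen \cite{Ch} uses a variant of it for Riemannian submersions.

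\begin{definition}
A map $\pi:(M^m,g)\to(B^n,h)$ is \emph{horizontally conformal} if
\[
d\pi\circ d\pi^{*}=\lambda^2\,\mathrm{id}
\]
for some function $\lambda:M\to[0,\infty)$, the \emph{dilation}. Points with $\lambda>0$ are \emph{regular}, and the others are \emph{critical}. A \emph{peak} is a point at which the restriction of $\lambda$ to the fiber through that point attains its maximum.
\end{definition}

Such maps are also called semiconformal or horizontally weakly conformal. Harmonic morphisms are exactly the harmonic maps among them (\cite{Fu}, \cite{Is}). At a regular point $d\pi$ is onto, and it multiplies the lengths of horizontal vectors by $\lambda$.

For a function $f$ and a tangent $2$--plane $P$, put
\[
L_P(f)=\tr_P\Hess f+\left|(\grad f)^{\perp}\right|^2,
\]
where $\tr_P$ is the trace on $P$ and $^\perp$ is the component perpendicular to $P$. The usual formula for a conformal change reads
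\begin{equation}\label{conf}
e^{2f}\sec_{e^{2f}g}(P)=\sec_g(P)-L_P(f).
\end{equation}
On the regular set, $\pi$ is a Riemannian submersion for the metric $\lambda^2g$. So if $P$ is spanned by orthonormal horizontal vectors $x$ and $y$, then \eqref{conf} and O'Neill's equation \cite{On} give
\begin{equation}\label{curv}
\lambda^2\sec_B(d\pi P)=\sec_M(P)+3|A_xy|^2-L_P(\ln\lambda).
\end{equation}
Here $A_xy=\frac12[X,Y]^{vert}$ for horizontal extensions $X$ and $Y$. The last term of \eqref{curv} can have either sign. We will see that it has the right sign at the peaks, once $h$ is suitably rescaled, and that only the peaks matter.

\begin{theorem}\label{criterion}
Let $\pi:M\to(B,h)$ be a nonconstant horizontally conformal map, where $M$ is compact and has nonnegative sectional curvature. Suppose that all sectional curvatures of $M$ are positive at each critical peak. Suppose also that at each regular peak, each orthonormal horizontal pair $x,y$ satisfies at least one of
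\begin{gather*}
\sec_M(x,y)>0,\\
A_xy\neq0,\\
\nabla_z(\grad\lambda)^{vert}\neq0\quad\text{for some }z\in\mathrm{span}\{x,y\}.
\end{gather*}
Then $h$ is conformal to a metric of positive sectional curvature.
\end{theorem}

The first two alternatives are O'Neill's. The third never occurs for a horizontally homothetic submersion, since in that case $\grad\lambda$ vanishes along every horizontal curve through a peak. It does occur in the conformal case.

\begin{example}
Let $u$ be a conformal diffeomorphism of the unit sphere $S^3$ that is not an isometry, and let $\nu$ be its dilation. Define $\pi:S^3\times S^3\to S^3$ by the quaternionic product $\pi(p,q)=p\,u(q)$. Then $\pi$ is horizontally conformal with $\lambda^2=1+\nu(q)^2$. The function $\nu$ has a unique maximum point $q_0$, which is nondegenerate, and the peaks form $S^3\times\{q_0\}$. The vertical and horizontal spaces both project isomorphically onto the second factor, so the third alternative holds for every horizontal plane at every peak.
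\end{example}

\begin{example}
Precomposing a Hopf fibration with a nonisometric M\"obius transformation gives a horizontally conformal submersion from a round sphere. Its dilation is not constant on all fibers, so no metric on the base makes it Riemannian.
\end{example}

\begin{example}
The map $(z,w)\mapsto(|z|^2-|w|^2,\,2z\bar w)$ from $\mathbb C^2$ to $\mathbb R^3$ extends by stereographic projection to a horizontally conformal map $S^4\to S^3$. Two of its fibers consist of a single critical point. Dividing $h$ by the squared dilation gives the orbit space $S^4/S^1$, which has two cone points. So some smoothing cannot be avoided.
\end{example}

To handle critical points we need some local theory. The \emph{order} of $\pi$ at $p$ is the least $k\geq1$ for which the Taylor series of $\pi$ at $p$, in local coordinates, has a nonzero term of degree $k$. It is infinite if there is no such $k$.

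\begin{theorem}\label{local}
Let $\pi:M^m\to B^n$ be a nonconstant horizontally conformal map between arbitrary Riemannian manifolds.
\begin{enumerate}
\item[(I)] $\pi$ has finite order at every point.
\item[(II)] $\pi$ is open.
\item[(III)] If $n\geq3$, the order is at most $\frac{m-2}{n-2}$. In particular, $\pi$ is a submersion if $m<2n-2$.
\end{enumerate}
\end{theorem}

For harmonic morphisms, (I) and (II) are due to Fuglede \cite{Fu} and rest on the theory of harmonic functions. Without harmonicity, finite order appears as a hypothesis in the structure theory of \cite[Chapters 4 and 5]{BW}, and we know of no earlier proof that it is automatic. Part (III) follows from (I) and the work of Ababou, Baird and Brossard \cite{ABB}.

The following consequences of our results apply in particular to harmonic morphisms.

\begin{corollary}\label{cor}
Let $\pi:M\to(B,h)$ be a nonconstant horizontally conformal map with $M$ compact.
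\begin{enumerate}
\item[(I)] If $\sec_M\geq0$, then for each $\varepsilon>0$ some metric conformal to $h$ has $\sec\geq-\varepsilon$ and diameter at most that of $M$.
\item[(II)] If $\sec_M>0$, then $(B,h)$ contains no closed, immersed, totally umbilic surface of nonpositive Euler characteristic. So it is neither a nontrivial Riemannian product nor a symmetric space of rank at least two.
\end{enumerate}
\end{corollary}

We write $D(p,R)$ for the closed ball of radius $R$ about $p$, and $D_vf$ for the derivative of $f$ along $v$. On the regular set we put $w=\ln\lambda$. We will often use that if $h$ is replaced by $e^{2\psi}h$, then $\pi$ remains horizontally conformal, $A$ is unchanged, and $w$ is replaced by $w+\psi\circ\pi$.

We begin with the local theory, for which $M$ and $B$ are arbitrary. Although $\pi$ need not pull harmonic functions back to harmonic functions, it does respect certain partial Laplacians.

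\begin{lemma}\label{trace}
Let $f$ be a function on $B$ and let $u=f\circ\pi$. If $P$ is a horizontal plane at a regular point and $P$ contains $\grad u$, then
\[
\tr_P\Hess u=\lambda^2\,\tr_{d\pi P}\Hess f .
\]
\end{lemma}

\begin{proof}
The Hessian of $u$ for the metric $\lambda^2g$ is
\[
\Hess' u=\Hess u-dw\otimes du-du\otimes dw+\langle\grad w,\grad u\rangle g .
\]
Since $\grad u\in P$ and $\dim P=2$, the $g$--traces on $P$ of the last three terms add up to zero. Since $\pi$ is Riemannian for $\lambda^2g$, we have $\Hess'u(x,x)=\Hess f(d\pi x,d\pi x)$ for horizontal $x$. Sum over a $g$--orthonormal basis of $P$.
\end{proof}

This lets us compare $\pi$ with logarithms, much as infinity-harmonic functions are compared with cones in \cite{CEG}.

\begin{proof}[Proof of Theorem \ref{local} (I)]
Fix $p\in M$ and let $b=\pi(p)$. Let $r$ and $\rho$ be the distances from $p$ and $b$. Choose $R$ so small that $D(p,R)$ and its image lie in relatively compact normal coordinate balls about $p$ and $b$. For some $c>0$ we then have, away from the centers,
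\[
\Hess r\leq\left(\tfrac1r+c\right)(g-dr^2),\qquad
\Hess\rho\geq\left(\tfrac1\rho-c\right)(h-d\rho^2).
\]
Choose functions $F$ and $G$ with $F'(t)=e^{ct}/t$ and $G'(t)=e^{-2ct}/t$. Both equal $\ln t+O(1)$ as $t\to0$. On any plane that contains the radial direction,
\begin{equation}\label{radial}
\tr\Hess F(\rho)\geq0,\qquad \tr\Hess G(r)\leq-c\,G'(r)<0 .
\end{equation}

Let $u=F\circ\rho\circ\pi$, with the value $-\infty$ on $\pi^{-1}(b)$. We claim that for $a>0$ the function $u-aG(r)$ has no finite local maximum in $\{0<r<R\}$. At such a maximum, $\grad u=aG'\grad r\neq0$. So the point is regular and $\grad r$ is horizontal. Since $n\geq2$, there is a horizontal plane $P$ containing $\grad r$. Its image contains $d\pi(\grad u)=\lambda^2F'\grad\rho$. Lemma \ref{trace} and \eqref{radial} now give $\tr_P\Hess(u-aG(r))>0$, which is impossible at a maximum.

Suppose that $\pi$ is not constant on $D(p,R)$, and pick $q$ with $r(q)<R$ and $\pi(q)\neq b$. Take $a>0$ so large that
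\[
u(q)-aG(r(q))>\max_{D(p,R)}u-aG(R).
\]
For $0<t<r(q)$, the maximum of $u-aG(r)$ on $\{t\leq r\leq R\}$ is attained neither on the outer boundary nor in the interior. It is therefore attained where $r=t$, and it is at least the value at $q$. Hence
\[
\max_{r=t}\rho\circ\pi\geq c_1t^a
\]
for some $c_1>0$ and all small $t$. So $\pi$ has finite order at $p$.

Thus $\pi$ is constant near each point of infinite order, and the set of these points is open. It is also closed. As $M$ is connected and $\pi$ is not constant, it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} (III)]
In normal coordinates at $p$ and $\pi(p)$, write $\pi=\pi_k+O(|x|^{k+1})$, where $\pi_k\neq0$ is a homogeneous polynomial of degree $k$. The terms of degree $2k-2$ in $d\pi\circ d\pi^*=\lambda^2\mathrm{id}$ show that $\pi_k:\mathbb R^m\to\mathbb R^n$ is horizontally conformal. By \cite{ABB}, every horizontally conformal polynomial map $\mathbb R^m\to\mathbb R^n$ with $n\geq2$ is a harmonic morphism, and for $n\geq3$ every nonconstant harmonic morphism $\mathbb R^m\to\mathbb R^n$ is a polynomial of degree at most $\frac{m-2}{n-2}$. This bounds $k$. If $m<2n-2$, then $k=1$, so $p$ is regular.
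\end{proof}

For openness we use a Schwarz lemma in the style of \cite{Ah} and \cite{Ya}. It needs only one negatively curved plane at each point of the target.

\begin{lemma}\label{schwarz}
Suppose that $D(p,R)$ is compact and that $\sec_M\geq-a^2$ on it, with $a\geq0$. Suppose that at each point of $B$ some plane has curvature at most $-\beta^2$, with $\beta>0$. Then
\[
\beta\lambda(p)\leq a+\frac3R .
\]
\end{lemma}

\begin{proof}
Let $r$ be the distance from $p$ and let $\eta=R^2-r^2$. We may assume $\lambda(p)>0$. Then $\lambda\eta$ attains its maximum on $D(p,R)$ at a regular point $q$ with $r(q)<R$.

Assume first that $r^2$ is smooth at $q$. Hessian comparison gives $\Hess r^2\leq2(1+aR)g$ there. Since $w+\ln\eta$ has a local maximum at $q$,
\[
dw=-\frac{d\eta}{\eta},\qquad
\Hess w\leq\frac{2(1+aR)}{\eta}\,g+\frac{d\eta\otimes d\eta}{\eta^2}.
\]
So every plane $P$ at $q$ satisfies
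\[
L_P(w)\leq\frac{4(1+aR)}{\eta}+\frac{4R^2}{\eta^2}.
\]
Take $P$ to be the horizontal lift of a plane of curvature at most $-\beta^2$. By \eqref{curv}, $\beta^2\lambda^2\leq a^2+L_P(w)$ at $q$. Hence
\[
\beta^2\lambda(p)^2R^4\leq\beta^2\lambda(q)^2\eta(q)^2\leq a^2R^4+4aR^3+8R^2\leq R^4\left(a+\tfrac3R\right)^2 .
\]

If $q$ is in the cut locus of $p$, we use Calabi's barrier \cite{Ca}. Let $\gamma$ be a unit speed segment from $p$ to $q$, and replace $r$ by $r_\delta=\delta+\mathrm{dist}(\gamma(\delta),\cdot)$. This function is smooth near $q$, is at least $r$, and equals $r$ at $q$. So $q$ is still a local maximum, and the estimate follows as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} (II)]
Let $U$ be a neighborhood of $p$, let $b=\pi(p)$, and suppose that there are points $b_k\notin\pi(U)$ converging to $b$. Let $\rho_k$ be the distance from $b_k$, let $\ell_k=\ln(1/\rho_k)$, and consider the metrics
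\[
h_k=\frac{h}{\rho_k^2\,\ell_k^2}\qquad\text{on }\{0<\rho_k<s\}.
\]
The function $f(t)=-\ln t-\ln\ln(1/t)$ satisfies $f''+f'/t=e^{2f}$. Also $\Hess\rho_k=\rho_k^{-1}(h-d\rho_k^2)+O(\rho_k)$. So by \eqref{conf}, every plane containing the radial direction has $h_k$--curvature $-1+O(\rho_k^2\ell_k^2)$, uniformly in $k$. Fix $s$ so small that this is at most $-\frac14$.

Choose $R$ so that $D(p,3R)$ is compact, lies in $U$, and is mapped into $D(b,s/2)$. For large $k$, its image lies in the domain of $h_k$. Lemma \ref{schwarz}, applied to balls of radius $R$ centered in $D(p,R)$, bounds the dilation of $\pi$ for $h_k$ on $D(p,R)$, independently of $k$.

The $h_k$--gradient of $\ln\ell_k$ has length one. So the functions $\ln\ell_k\circ\pi$ have uniformly bounded gradients on $D(p,R)$. They tend to infinity at $p$, and hence at every point of $D(p,R)$. This means that $\pi\equiv b$ on $D(p,R)$, contrary to (I).
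\end{proof}

From now on $M$ is compact and $\pi$ is nonconstant. The image of $\pi$ is open and closed, so $\pi$ is onto and $B$ is compact. Put
\[
\Lambda(b)=\max_{\pi^{-1}(b)}\lambda .
\]
This function is upper semicontinuous because $M$ is compact, and lower semicontinuous because $\pi$ is open. So $\Lambda$ is continuous and the set of peaks is closed.

For a horizontal vector $x$ at a regular peak, define
\[
E(x)=\sup_V\left\{2D_xD_Vw+D_VD_Vw\right\}\in[0,\infty],
\]
where $V$ ranges over the smooth vertical fields on the regular set. As a supremum of continuous functions, $E$ is lower semicontinuous. At a peak, $(\grad\lambda)^{vert}$ vanishes, so
\[
\lambda\,D_xD_Vw=\left\langle\nabla_x(\grad\lambda)^{vert},V\right\rangle ,
\]
and $\nabla_x(\grad\lambda)^{vert}$ is vertical. Replacing $V$ by small multiples of $\pm V$, we see that
\begin{equation}\label{Epos}
E(x)>0\quad\text{if}\quad\nabla_x(\grad\lambda)^{vert}\neq0 .
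\end{equation}
For an orthonormal horizontal pair $x,y$ at a regular peak, put
\[
\mathcal K(x,y)=\sec_M(x,y)+3|A_xy|^2+E(x)+E(y).
\]
We fix a real number $\kappa$ such that $\mathcal K\geq\kappa$ for all such pairs. For example, any lower bound for $\sec_M$ will do.

The next lemma is our substitute for O'Neill's inequality.

\begin{lemma}\label{touch}
Let $\psi$ be smooth near $b\in B$. Suppose that $e^{\psi}\Lambda\leq1$ near $b$, with equality at $b$. Then all sectional curvatures of $e^{2\psi}h$ at $b$ are at least $\kappa$.
\end{lemma}

\begin{proof}
Let $p$ be a peak over $b$. It is regular, since $\Lambda(b)>0$. The logarithm of the dilation for $e^{2\psi}h$ is $\tilde w=w+\psi\circ\pi$. It is nonpositive near $p$ and vanishes at $p$. So $d\tilde w=0$ at $p$, and the form $\Xi=-\Hess\tilde w$ is positive semidefinite there.

Given a plane $Q$ at $b$, let $x,y$ be an orthonormal basis of its horizontal lift at $p$. By \eqref{curv},
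\[
\sec_{e^{2\psi}h}(Q)=\sec_M(x,y)+3|A_xy|^2+\Xi(x,x)+\Xi(y,y).
\]
If $V$ is a vertical field, then $D_V\tilde w=D_Vw$. Since $p$ is a critical point of $\tilde w$, it follows that $\Xi(z,V)=-D_zD_Vw$ for all $z\in T_pM$. Therefore
\[
0\leq\Xi(x+V,x+V)=\Xi(x,x)-2D_xD_Vw-D_VD_Vw .
\]
Thus $\Xi(x,x)\geq E(x)$, and likewise for $y$. The curvature of $Q$ is therefore at least $\mathcal K(x,y)$.
\end{proof}

Let $\varphi$ be a continuous function on $B$. We say that $\psi$ \emph{touches $\varphi$ from below} at $b$ if $\psi$ is smooth near $b$, $\psi\leq\varphi$ there, and $\psi(b)=\varphi(b)$. We say that $e^{2\varphi}h$ has \emph{curvature weakly at least $k$} if, for all such $\psi$ and $b$, the metric $e^{2\psi}h$ has $\sec\geq k$ at $b$. By \eqref{conf} this means that
\begin{equation}\label{weak}
L_Q(\psi)+k\,e^{2\psi(b)}\leq\sec_h(Q)
\end{equation}
for all planes $Q$ at $b$.

Lemma \ref{touch} says that $\Lambda^{-2}h$ has curvature weakly at least $\kappa$ where it is defined. We next remove its poles. Let $K$ be an upper bound for $|\sec_h|$.

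\begin{proposition}\label{poles}
For $\delta>0$, the metric $(\Lambda^2+\delta)^{-1}h$ has curvature weakly at least $\kappa-K\delta$ on all of $B$.
\end{proposition}

\begin{proof}
Let $\psi$ touch $-\frac12\ln(\Lambda^2+\delta)$ from below at $b$, and put $\alpha=e^{-2\psi}-\delta$. Then $\Lambda^2\leq\alpha$ near $b$, with equality at $b$.

Suppose that $\Lambda(b)=0$. The smooth function $\alpha$ then has a zero minimum at $b$, so $\alpha\leq C^2\rho^2$ near $b$, where $\rho$ is the distance from $b$. Hence $f=(\rho\circ\pi)^2$ satisfies
\[
|\grad f|=2\lambda\,(\rho\circ\pi)\leq2Cf
\]
near the nonempty fiber $\pi^{-1}(b)$. By Gronwall's inequality, $f$ vanishes near that fiber. This contradicts Theorem \ref{local}.

So $\alpha(b)>0$, and Lemma \ref{touch} applies to $\psi_0=-\frac12\ln\alpha$. We have $\psi=\chi\circ\psi_0$, where $\chi(t)=-\frac12\ln(e^{-2t}+\delta)$. The function $\chi$ is concave, and at $b$ its derivative is $\theta=\alpha/(\alpha+\delta)\in(0,1)$. For a plane $Q$ at $b$ we therefore get
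\[
L_Q(\psi)\leq\theta\,L_Q(\psi_0)\leq\theta\left(\sec_h(Q)-\frac\kappa\alpha\right).
\]
By \eqref{conf},
\[
\sec_{e^{2\psi}h}(Q)=(\alpha+\delta)\bigl(\sec_h(Q)-L_Q(\psi)\bigr)\geq\kappa+\delta\sec_h(Q).\qedhere
\]
\end{proof}

It remains to smooth the metric. This is possible because $L_Q$ is convex. The two tools are standard: infimal convolution on a manifold (compare \cite{AFS}) and averaging (compare \cite{GW}).

\begin{proposition}\label{smooth}
Let $(B,h)$ be compact, let $\varphi$ be continuous, and suppose that $e^{2\varphi}h$ has curvature weakly at least $k$. Then for each $\varepsilon>0$ there is a smooth function $\bar\varphi$ with $|\bar\varphi-\varphi|<\varepsilon$ such that $e^{2\bar\varphi}h$ has $\sec\geq k-\varepsilon$.
\end{proposition}

\begin{proof}
We first make $\varphi$ semiconcave. Put
\[
\varphi_j(b)=\min_{z\in B}\left\{\varphi(z)+\tfrac j2\,\mathrm{dist}(z,b)^2\right\}.
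\]
Let $z$ be a minimizer for $b$, and let $d=\mathrm{dist}(z,b)$. Then $\frac j2d^2\leq\varphi(b)-\varphi(z)$. So as $j\to\infty$ we have $d\to0$, and then, by uniform continuity, $jd^2\to0$ and $\varphi_j\to\varphi$. All three limits are uniform in $b$.

For large $j$, the function $\varphi(z)+\frac j2\mathrm{dist}(z,\cdot)^2$ is smooth near $b$. It lies above $\varphi_j$, agrees with it at $b$, and has $C^2$ bounds that depend on $j$ but not on $b$. Hence $\varphi_j$ is Lipschitz and semiconcave.

Let $\psi$ touch $\varphi_j$ from below at $b$. Let $\gamma:[0,1]\to B$ be the segment from $z$ to $b$, and let $\tau$ be parallel transport along it. Near $z$, define
\[
T=\exp_b\circ\,\tau\circ\exp_z^{-1},\qquad N(y)=\tfrac12\,\mathrm{dist}(y,Ty)^2 .
\]
Then
\[
\tilde\psi(y):=\psi(Ty)-jN(y)\leq\varphi_j(Ty)-jN(y)\leq\varphi(y),
\]
with equality at $z$. So $\tilde\psi$ touches $\varphi$ from below at $z$.

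The gradient and Hessian of $\psi\circ T$ at $z$ correspond under $\tau$ to those of $\psi$ at $b$. To estimate $N$, extend a unit vector $v\in T_zB$ to a parallel field $V$ along $\gamma$. The energy of the curve $t\mapsto\exp_{\gamma(t)}sV(t)$ is at least $N(\exp_zsv)$, with equality at $s=0$. At $s=0$ its first derivative vanishes and its second derivative is at most $Kd^2$. Thus $dN=0$ and $\Hess N\leq Kd^2h$ at $z$, and so
\[
L_{\tau^{-1}Q}(\tilde\psi)\geq L_Q(\psi)-2Kjd^2 .
\]
Moreover, $\tilde\psi(z)=\psi(b)-\frac j2d^2$ and $\sec_h(\tau^{-1}Q)=\sec_h(Q)+O(d)$. Applying \eqref{weak} to $\tilde\psi$, we obtain
\begin{equation}\label{approx}
L_Q(\psi)+k\,e^{2\psi(b)}\leq\sec_h(Q)+\varepsilon_j,
\end{equation}
where $\varepsilon_j\to0$ does not depend on $\psi$, $b$ or $Q$.

By Alexandrov's theorem \cite[Theorem A.2]{CIL}, the semiconcave function $\varphi_j$ has a second order Taylor expansion at almost every point. At such a point, its Taylor polynomial minus any positive multiple of the squared distance touches it from below. So \eqref{approx} holds almost everywhere with $\varphi_j$ in place of $\psi$.

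Now we fix a large $j$ and average. Choose vector fields $Z_1,\dots,Z_l$ that span every tangent space of $B$. For $v\in\mathbb R^l$, let $\Psi_v$ be the time one flow of $\sum v_iZ_i$, and put $f_v=\varphi_j\circ\Psi_v$. Let $\zeta$ be a smooth probability density supported in $\{|v|<s\}$, and define
\[
\bar\varphi=\int f_v\,\zeta(v)\,dv .
\]
For small $s$ and each $b$, the map $v\mapsto\Psi_v(b)$ is a submersion on $\{|v|<s\}$. Consequently $\bar\varphi$ is obtained by integrating $\varphi_j$ against a smooth kernel, and is smooth. For the same reason, for each fixed $b$ and almost every $v$, the function $f_v$ has a second order expansion at $b$, and it satisfies \eqref{approx} there with respect to the metric $h_v=\Psi_v^*h$.

We convert this into an inequality for $h$. The constants below depend on $j$ but not on $b$, $Q$, $v$ or $s$. The metric $h_v$ is $O(s)$--close to $h$ in $C^2$. The $f_v$ are uniformly Lipschitz, and their second differences along unit speed $h$--geodesics are bounded above by a constant $C_0$. Let $H$ be the $h$--Hessian of $f_v$ at $b$, and put
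\[
\beta=\sec_h(Q)+\varepsilon_j-k\,e^{2f_v(b)}-\left|(\grad f_v)^\perp\right|^2 ,
\]
which is a bounded quantity. Then $\tr^{h_v}_QH\leq\beta+O(s)$. The form $S=C_0h-H$ is positive semidefinite, so
\[
\tr_Q^hS\geq(1-O(s))\tr_Q^{h_v}S\geq2C_0-\beta-O(s).
\]
That is, $\tr^h_QH\leq\beta+O(s)$, or equivalently
\begin{equation}\label{each}
L_Q(f_v)+k\,e^{2f_v(b)}\leq\sec_h(Q)+\varepsilon_j+O(s).
\end{equation}

By dominated convergence, $\grad\bar\varphi$ is the average of the $\grad f_v$. Fatou's lemma, applied to second differences, shows that $\Hess\bar\varphi$ is at most the average of the $\Hess f_v$. With Jensen's inequality this gives
\[
L_Q(\bar\varphi)\leq\int L_Q(f_v)\,\zeta(v)\,dv .
\]
Since $f_v-\bar\varphi=O(s)$, inequality \eqref{each} also holds for $\bar\varphi$. By \eqref{conf}, it suffices to take first $j$ large and then $s$ small.
\end{proof}

Combining the last two propositions gives the precise form of our result.

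\begin{theorem}\label{descent}
Let $\pi:M\to(B,h)$ be a nonconstant horizontally conformal map with $M$ compact, and suppose that $\mathcal K\geq\kappa$ at all regular peaks. Then for each $\varepsilon>0$ there is a smooth function $\mu$ on $B$ with $\Lambda<\mu<\Lambda+\varepsilon$ such that
\[
\sec_{\mu^{-2}h}\geq\kappa-\varepsilon .
\]
In particular, $\pi:M\to(B,\mu^{-2}h)$ is onto and does not increase distances.
\end{theorem}

\begin{proof}
Apply Proposition \ref{smooth} to $\varphi=-\frac12\ln(\Lambda^2+\delta)$ with $k=\kappa-K\delta$ and with tolerance $\delta$. Put $\mu=e^{\delta-\bar\varphi}$. Then
\[
\sqrt{\Lambda^2+\delta}<\mu<e^{2\delta}\sqrt{\Lambda^2+\delta},
\]
and $\mu^{-2}h$ has $\sec\geq e^{2\delta}(\kappa-K\delta-\delta)$. Take $\delta$ small.
\end{proof}

The Main Theorem is the case $\kappa=\min\sec_M>0$, and part (I) of Corollary \ref{cor} is the case $\kappa=0$.

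\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{Epos} and the hypotheses, $\mathcal K>0$ at all regular peaks. We must show that its infimum is positive. Take a minimizing sequence of pairs, based at regular peaks $p_i$. After passing to a subsequence, the pairs converge, and the $p_i$ converge to a peak $p$. If $p$ is critical, the infimum is positive because $\mathcal K\geq\sec_M$ and $\sec_M>0$ at $p$. If $p$ is regular, it is positive because $\mathcal K$ is lower semicontinuous. Now apply Theorem \ref{descent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} (II)]
A totally umbilic surface remains totally umbilic after a conformal change. By the Main Theorem and the Gauss equation, such a surface carries a metric of positive curvature. If it is closed, its Euler characteristic is therefore positive. Compact Riemannian products and compact symmetric spaces of rank at least two contain immersed, totally geodesic flat tori.
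\end{proof}

\begin{remark}
Lemma \ref{touch} really uses conformality. It is not enough that $\pi$ be distance nonincreasing and that $d\pi$ be isometric on the horizontal space at one point. The identity map from the flat unit disc to the metric $(1-r^2)\,dr^2+r^2d\theta^2$ has both properties at the origin, where the second metric has curvature $-1$.
\end{remark}

\section*{Complete Manifolds}

If $M$ is complete but not compact, there need be no peaks. The local arguments still have global consequences when the curvature is nonnegative. The first is a Picard theorem.

\begin{theorem}
Let $M$ be complete with nonnegative sectional curvature. Then a nonconstant horizontally conformal map from $M$ to the round sphere $S^n$ omits at most two points.
\end{theorem}

The conformal diffeomorphism from $\mathbb R\times S^{n-1}$ onto the twice punctured sphere shows that this is sharp for every $n$. For $M=\mathbb R^m$ and $n=2$, the theorem implies that a nonconstant smooth complex solution of $\sum_i(\partial_iu)^2=0$ omits at most one value, whether or not it is harmonic.

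\begin{proof}
Suppose that three points are omitted. After a M\"obius transformation, the image lies in $\mathbb R^n\setminus\{0,e_1\}$. Let $\sigma(z)|dz|$ be the complete metric of curvature $-1$ on $\mathbb C\setminus\{0,1\}$. Since $\sigma(\bar z)=\sigma(z)$, the function
\[
f(x_1,x')=\ln\sigma(x_1+i|x'|)
\]
is smooth on $\mathbb R^n\setminus\{0,e_1\}$.

Every point lies in a linear $2$--plane $\Pi$ containing $e_1$. Along $\Pi$, the gradient of $f$ is tangent to $\Pi$, and $f|_\Pi$ is a copy of $\ln\sigma$. By \eqref{conf}, the tangent planes of $\Pi$ have curvature $-1$ for the metric $e^{2f}|dx|^2$. Lemma \ref{schwarz}, with $a=0$ and $R\to\infty$, now gives $\lambda\equiv0$.
\end{proof}

The second is a three circles theorem. For holomorphic functions on K\"ahler manifolds with nonnegative holomorphic sectional curvature, the corresponding result is due to Liu \cite{Li}.

\begin{theorem}
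Let $M$ be complete with nonnegative sectional curvature, and let $\pi:M\to\mathbb R^n$ be nonconstant and horizontally conformal. Then for each $p\in M$,
\[
I(t)=\ln\max_{D(p,t)}|\pi|
\]
is a convex function of $\ln t$.
\end{theorem}

\begin{proof}
By Theorem \ref{local}, $I$ is finite. Let $r$ be the distance from $p$. Fix $c>0$, and let $G'(t)=e^{-ct}/t$. The Hessian of $\ln|x|$ has trace zero on radial planes of $\mathbb R^n$. At a point $q\neq p$, Calabi's barrier satisfies $\Hess r_\delta\leq(r-\delta)^{-1}(g-dr_\delta^2)$. So for small $\delta$, the Hessian of $G(r_\delta)$ has negative trace on radial planes at $q$. As in the proof of Theorem \ref{local} (I), it follows that for $a>0$ the function $\ln|\pi|-aG(r)$ has no finite local maximum away from $p$.

Let $t_1<t_2$, and choose $a\geq0$ so that $I-aG$ takes the same value at $t_1$ and $t_2$. We claim that
\[
I(t)\leq I(t_1)+a\bigl(G(t)-G(t_1)\bigr)\qquad\text{for }t_1\leq t\leq t_2 .
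\]
If $a=0$, this holds because $I$ is nondecreasing. If $a>0$, it holds because the maximum of $\ln|\pi|-aG(r)$ on $\{t_1\leq r\leq t_2\}$ is attained on the boundary. So $I$ is a convex function of $G$, and we let $c\to0$.
\end{proof}

\begin{thebibliography}{GFL}

\bibitem[ABB]{ABB} R. Ababou, P. Baird and J. Brossard, \emph{Polyn\^omes semi-conformes et morphismes harmoniques}, Math. Z. 231 (1999), 589--604.

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem[AFS]{AFS} D. Azagra, J. Ferrera and B. Sanz, \emph{Viscosity solutions to second order partial differential equations on Riemannian manifolds}, J. Differential Equations 245 (2008), 307--336.

\bibitem[BW]{BW} P. Baird and J. C. Wood, \emph{Harmonic morphisms between Riemannian manifolds}, Oxford Univ. Press, 2003.

\bibitem[BP]{BP} A. Bhattacharya and S. Prakash, \emph{Rigidity of conformal submersions and quasi-Einstein manifolds}, arXiv:2407.15493.

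\bibitem[BH]{BH} S. Brendle and P. K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

\bibitem[Ca]{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem[Ch]{Ch} X. Chen, \emph{Riemannian submersions from compact four manifolds}, Math. Z. 282 (2016), 165--175.

\bibitem[CEG]{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[Fu]{Fu} B. Fuglede, \emph{Harmonic morphisms between Riemannian manifolds}, Ann. Inst. Fourier 28 (1978), 107--144.

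\bibitem[GW]{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem[Gu]{Gu} S. Gudmundsson, \emph{The geometry of harmonic morphisms}, Ph.D. thesis, University of Leeds, 1992.

\bibitem[GFL]{GFL} S. Guo, E. X. Fang and J. Lu, \emph{A metric with positive sectional curvature on $S^2\times S^3$}, arXiv:2608.22133.

\bibitem[HLY]{HLY} Y.-H. He, Z. Liu and S.-T. Yau, \emph{Positive sectional curvature on all smooth 7-spheres}, arXiv:2609.29426.

\bibitem[Is]{Is} T. Ishihara, \emph{A mapping of Riemannian manifolds which preserves harmonic functions}, J. Math. Kyoto Univ. 19 (1979), 215--229.

\bibitem[KW]{KW} A. Kasue and T. Washio, \emph{Growth of equivariant harmonic maps and harmonic morphisms}, Osaka J. Math. 27 (1990), 899--928.

\bibitem[Li]{Li} G. Liu, \emph{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds}, Duke Math. J. 165 (2016), 2899--2919.

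\bibitem[On]{On} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. 13 (1966), 459--469.

\bibitem[OW]{OW} Y.-L. Ou and F. Wilhelm, \emph{Horizontally homothetic submersions and nonnegative curvature}, arXiv:math/0602024.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

\end{thebibliography}

\end{document}
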